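\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\p{\mathfrak{p}}
\newcommand\fP{\mathfrak{P}}
\newcommand\fd{\mathfrak{d}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\Kb{\overline{K}}
\newcommand\Yb{\overline{Y}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}

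\begin{document}

\title{Uniform finiteness for quartic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
We bound the real multiplication of smooth quartic surfaces over a number field, and their N\'eron--Severi lattices up to one generator, without fixing the places of bad reduction. It suffices to bound the \emph{number} of primes whose square divides the discriminant. The proof applies Runge's method and the subspace theorem to covers of the moduli space on which the discriminant breaks into many small pieces.

\subsection{Finiteness theorems}
Building on the work of Faltings and of Andr\'e \cite{And96}, She \cite{She17} obtained the following.

\begin{theorem}[She]
Given a number field $K$ and a finite set $S$ of places, only finitely many K3 surfaces over $K$ have good reduction outside $S$.
\end{theorem}

Once $S$ is allowed to vary there are infinitely many surfaces, but their discrete invariants should still be finite in number. Shafarevich \cite{Sha96} conjectured this for the lattice $\NS(X_{\Kb})$, even when only $[K:\Q]$ is bounded. Coleman conjectured it for endomorphism rings of abelian varieties; see \cite{OSZ21} for the relations between the two. The K3 analogue of Coleman's problem concerns the Hodge endomorphisms of the transcendental lattice. The self-adjoint ones form an order $\mathcal{O}(X)$ in a totally real field $F(X)$, and over $\C$ every totally real field of degree at most $7$ occurs \cite{BGS24}.

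These conjectures are known for surfaces of CM type, by Orr and Skorobogatov \cite{OS18}. In a family over a curve they follow from the next result \cite[Thm.~1.1]{CT12}.

\begin{theorem}[Cadoret--Tamagawa]\label{ct}
Let $Y$ be a smooth geometrically connected curve over a number field $K$, and let $\rho$ be an $\ell$-adic representation of $\pi_1(Y)$ such that $\rho(\pi_1(Y_{\Kb}))$ has perfect Lie algebra. For all but finitely many $x\in Y(K)$, the Galois image at $x$ is open in $\rho(\pi_1(Y))$.
\end{theorem}

This rests on the Mordell conjecture. Over a base of higher dimension the same approach calls for the Bombieri--Lang conjecture, as in \cite{Val22}. We give an unconditional result on the $19$-dimensional family of quartics.

Let $X\subset\PP^3_K$ be a smooth quartic surface. Its \emph{minimal discriminant} is the ideal whose exponent at $\p$ is the least valuation of the discriminant of a $\p$-integral equation for $X$. Write it as $\fd_1(X)\fd_2(X)$, where $\fd_1(X)$ is the product of the primes with exponent exactly one. For $s\in\mathbb{N}$ put
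\[
\cQ(K,s)=\left\{X/K\ \left|\ \begin{array}{l}X\text{ is a smooth quartic and, after removing at most}\\ s\text{ primes, }\fd_2(X)\text{ has norm at most }(\Nm\fd_1(X))^s\end{array}\right.\right\}.
\]
This set contains every quartic whose discriminant is divisible by the square of at most $s$ primes, and in particular every quartic with at most $s$ bad primes. The primes themselves and their exponents are arbitrary.

\begin{theorem}[Main theorem]\label{main}
Let $K$ be a number field and $s\in\mathbb{N}$.
\begin{enumerate}
\item The rings $\mathcal{O}(X)$, for $X\in\cQ(K,s)$, fall into finitely many isomorphism classes.
\item So do the lattices $\NS(X_{\Kb})$, for $X\in\cQ(K,s)$ with $F(X)\neq\Q$.
\item There is a finite set of lattices such that, for every $X\in\cQ(K,s)$, one of them is a primitive sublattice of corank at most one in $\NS(X_{\Kb})$.
\end{enumerate}
\end{theorem}

\begin{remark}
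This falls short of the conjectures. The field $K$ is fixed, the discriminant is restricted, a CM extension of $F(X)$ is not bounded, and the last generator in (3) is not controlled. The last point already contains a problem on elliptic curves. The quartic $g(x,y)=h(z,w)$ has Picard number greater than $18$ exactly when the curves $u^2=g$ and $u^2=h$ have geometrically isogenous Jacobians \cite{Ino76}, so one would have to bound degrees of isogenies.
\end{remark}

\begin{remark}
Several ideas in the proof are borrowed. Runge's method is used in the form given by Bombieri \cite{Bom83}. It was carried to higher dimension by Levin \cite{Lev08}, to modular curves and their uniformity questions by Bilu and Parent \cite{BP11}, and to Siegel varieties by Le Fourn \cite{LF19}. Splitting the boundary on an \'etale cover before applying the subspace theorem goes back to Corvaja and Zannier \cite{CZ02} and Faltings \cite{Fal02}. Covers with large monodromy on all subvarieties are used in \cite{ELV23} to count integral points. Our points are not integral for any fixed $S$, so the Chevalley--Weil theorem does not lift them to a fixed field. They are lifted instead by their extra Hodge classes, which also separate the branches of the discriminant.
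\end{remark}

\section{K3 surfaces}
\subsection{Definitions}
Fix a prime $\ell$ and an embedding $\Kb\subset\C$. For a K3 surface $X$ over a subfield of $\C$, let $T(X)$ be the orthogonal complement of the N\'eron--Severi group in $H^2(X(\C),\Q(1))$. Let $E(X)$ be its algebra of Hodge endomorphisms. Thus $F(X)$ is the self-adjoint part of $E(X)$, and $\mathcal{O}(X)$ is the subring of $F(X)$ preserving the integral classes.

\begin{theorem}[Zarhin {\cite{Zar83}}]\label{zarhin}
The algebra $E=E(X)$ is either the totally real field $F=F(X)$ or a CM quadratic extension of it. In the first case $\dim_FT(X)\geq3$, and the Hodge group is the restriction of scalars from $F$ of the special orthogonal group of $T(X)$. In the second it is the restriction of scalars of the unitary group of the hermitian $E$-space $T(X)$.
\end{theorem}

\begin{lemma}\label{finiteorbit}
There is an absolute constant $C$ with the following property. For a K3 surface $X/K$, the group $\Gal(\Kb/K)$, acting on $\ell$-adic cohomology, preserves the $\Q$-algebra of Hodge endomorphisms of $H^2$ and acts on it through a group of order at most $C$.
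\end{lemma}
\begin{proof}
These endomorphisms are absolute Hodge classes \cite[II.6.26]{DMOS82}, so the Galois group acts on them through a finite quotient. They form a $\Q$-vector space of dimension at most $22^2$, and Minkowski's bound on finite linear groups applies.
\end{proof}

\subsection{Moduli of quartic surfaces}
Let $U\subset\PP^{34}$ be the space of smooth quartics, let $M=U/\mathrm{PGL}_4$, and let $\overline M$ be the GIT compactification. Embed $\overline M$ in a projective space by integral invariants $I_0,\dots,I_a$ of the same degree, with $I_0$ a power of the discriminant. Then $M$ is the locus $I_0\ne0$. The absolute height of $x\in M(K)$ is
\[
h(x)=\sum_v\lambda_v(x),\qquad \lambda_v(x)=\frac{[K_v:\Q_v]}{[K:\Q]}\log\max_j|I_j(x)/I_0(x)|_v\geq0 .
\]

A quartic is \emph{one-nodal} if its only singularity is one ordinary double point. Such quartics are stable \cite{Shah81}, and this remains true in all large characteristics. A prime $\p$ is \emph{nodal} for $X$ if $X$ has a regular quartic model at $\p$ with one-nodal special fibre. Every odd prime dividing $\fd_1(X)$ is nodal \cite{PS}.

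\begin{definition}
Let $\cR(K,s)$ be the set of smooth quartics $X/K$ for which there is a set of at most $s$ primes, called \emph{exceptional}, such that the moduli point $x$ satisfies
\begin{equation}\label{star}
\sum_{\p\text{ neither nodal nor exceptional}}\lambda_\p(x)\ \leq\ s\Bigl(1+\sum_{\p\text{ nodal}}\lambda_\p(x)\Bigr).
\end{equation}
\end{definition}

\begin{lemma}\label{basechange}
Given $K$, $s$ and a finite extension $K'/K$, there is an $s'$ such that base change carries both $\cQ(K,s)$ and $\cR(K,s)$ into $\cR(K',s')$.
\end{lemma}
\begin{proof}
Let $n_\p$ be the exponent of the minimal discriminant. For a constant $c>0$ we have $\lambda_\p(x)\le c\,n_\p\log\Nm\p$. Outside a fixed finite set of primes, equality holds when $n_\p=1$, because the reduction is stable. This treats $K'=K$. A nodal prime stays nodal in an unramified extension. Declare the primes ramified in $K'$ exceptional; the nodal ones among them contributed a bounded amount to \eqref{star}.
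\end{proof}

\subsection{Cohomology in families}\label{families}
Let $Y\subset M_K$ be a geometrically integral locally closed subvariety of positive dimension, and let $U_Y$ be its reduced inverse image in $U$. After shrinking $Y$ we may assume that $Y$ and $U_Y\to Y$ are smooth, and that the stabilizers in $\mathrm{PGL}_4$ form a finite \'etale group scheme over $U_Y$. We then call $Y$ a \emph{stratum}.

On $U_Y$, let $T$ be the variation of Hodge structure orthogonal to the generic N\'eron--Severi lattice. Let $E\supset F$ be the fields attached to a very general fibre. Put
\[
\cB=\End_E(T),\qquad \cA=\{e\in\cB: e\text{ is self-adjoint}\}.
\]
A projective automorphism of a fibre deforms along $U_Y$. It therefore acts on $T$ through a root of unity in $E$, and trivially on $\cB$. Hence $\cB$, $\cA$ and their $\ell$-adic realizations $\cB_\ell$, $\cA_\ell$ descend to $Y$. The stalk at the moduli point of a quartic $X/K$ carries the Galois action coming from $X$.

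Let $G$ be the connected algebraic monodromy group of $T$, and let $\overline G$ be its image in $\mathrm{Aut}(\cB)$. Let $\Pi$ be the image of $\pi_1(Y_{\Kb})$ in $\mathrm{Aut}(\cB_\ell)$, and put $\Pi^0=\Pi\cap\overline G(\Q_\ell)$.

\begin{lemma}\label{monodromy}
The group $G$ is semisimple and $\Pi^0$ is open in $\overline G(\Q_\ell)$. If $\dim Y\geq2$, then $G$ is the derived group of the generic Hodge group, and $\Pi$ has finite index in the image of $\pi_1(Y)$.
\end{lemma}
\begin{proof}
By \cite{And92}, $G$ is normal in the derived Hodge group. The Lie algebra of the compact Zariski dense group $\Pi^0$ is an ideal. It has nonzero image in every $\Q_\ell$-simple quotient, so it is the whole Lie algebra.

The period map is quasi-finite by the Torelli theorem, so $G\neq1$. The derived groups in Theorem~\ref{zarhin} are almost simple over $\Q$, with one exception. A form of $\mathrm{SO}_4$ may have two factors, each with a one-dimensional symmetric domain. If $G$ were one of these factors, we would have $\dim Y=1$.

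Finally, an open subgroup of the arithmetic monodromy acts on $T_\ell$ by $E$-linear isometries. The image of this isometry group in $\mathrm{Aut}(\cB)$ has identity component $\overline G$. So $\Pi$ is open in the image of $\pi_1(Y)$, which is compact.
\end{proof}

Let $X$ be a quartic with moduli point in $Y$. Then $T(X)$ is an $E$-subspace of the fibre of $T$, and $F\subset F(X)$.

\begin{definition}\label{special}
We call $X$ \emph{special} on $Y$ if $\dim T-\dim T(X)\geq2$ or $F(X)\ne F$.

An element $e\in\cA_\ell$ is \emph{admissible} if $e\notin F\otimes\Q_\ell$ and if, when $E=\Q$, it is moreover semisimple with at least two eigenvalues of multiplicity at least two.
\end{definition}

To a special $X$ we attach a Hodge endomorphism $e_X$ in the fibre of $\cA$. If $\dim T-\dim T(X)\geq2$, it is the orthogonal projector onto $T(X)$. Otherwise it is an element of $F(X)\smallsetminus F$, extended by zero. It is $E$-linear because $E(X)$ is commutative. It is admissible because $\dim_{F(X)}T(X)\geq2$. Admissibility is preserved by $\Pi$.

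\section{Splitting the discriminant}
In this section $Y$ is a stratum of dimension $r\geq2$. Choose a smooth projective compactification $\Yb$ with simple normal crossings boundary and a morphism $\Yb\to\overline M$. The pullback of $I_0=0$ is a big effective divisor $\Delta=\sum m_DD$.

We enlarge $K$ so that the boundary components are geometrically irreducible and $\Pi$ is the whole image of $\pi_1(Y)$. Let $\widetilde Y\to Y$ be the corresponding geometrically connected pro-\'etale cover, with group $\Pi$. On it $\cB_\ell$ is constant. For an open subgroup $H\subset\Pi$, let $\pi_H\colon Y_H\to\Yb$ be the normalization of $\Yb$ in $H\backslash\widetilde Y$.

\subsection{Branches}\label{branches}
Let $D$ be a boundary component. A \emph{branch} over $D$ is a compatible system of prime divisors above $D$ on the varieties $(Y_H)_{\Kb}$. The set $B_D$ of branches has commuting actions of $\Pi$ and $\Gal(\Kb/K)$. The first is transitive, and we write $\mu$ for the $\Pi$-invariant probability measure.

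Each branch $b$ has a local monodromy $\gamma_b\in\Pi$. Its logarithm is the adjoint action of a unique nilpotent $N_b\in\mathrm{Lie}(G)\otimes\Q_\ell$. We call $D$ \emph{cuspidal} if $N_b\neq0$. Write $w\wedge u$ for the endomorphism $z\mapsto\langle u,z\rangle w-\langle w,z\rangle u$. As $T$ is of K3 type, a nonzero $N_b$ equals $w\wedge u$ with $\langle w,w\rangle=\langle w,u\rangle=0$. In particular $N_b^2=-\langle u,u\rangle\langle w,\cdot\rangle w$.

\begin{lemma}\label{jump}
Let $D$ be a non-cuspidal component of $\Delta$. After a finite base change, the generic quartic $X_\eta$ specializes along $D$ to a K3 surface $X_0$ of strictly larger geometric Picard number.
\end{lemma}
\begin{proof}
The monodromy is finite and the residue characteristic is zero. So after a finite base change there is a smooth proper model in algebraic spaces, by the theorem of Kulikov and Persson--Pinkham; see \cite{LM18}.

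Suppose that the Picard numbers agree. Then the N\'eron--Severi lattices agree. The class of a $(-2)$-curve on $X_0$ is effective on $X_\eta$ by Riemann--Roch, so the hyperplane class is ample on $X_0$. A smooth quartic has no isotropic class of degree $1$ or $2$, so neither does $X_0$. By \cite{SD74} the hyperplane class is very ample on $X_0$. The generic point of $D$ then maps into $M$, which is absurd.
\end{proof}

\begin{definition}\label{phi}
For a branch $b$ over a component $D$ of $\Delta$, define a polynomial function $\varphi_b$ on $\cA_\ell$ as follows.
\begin{enumerate}
\item If $N_b^2\ne0$, put $\varphi_b(e)=\tr(eN_b^2)$.
\item If $N_b\ne0$ and $N_b^2=0$, put $\varphi_b(e)=\tr((eN_b)^2)$.
\item If the generic point of $D$ maps to a one-nodal quartic, let $\pm\delta$ be the vanishing cycle and $w$ its projection to $T_\ell$. Put $\varphi_b(e)=\langle ew,w\rangle$.
\item In the remaining cases put $\varphi_b(e)=\tr(ep_b)$, where $p_b$ is the orthogonal projector onto the algebraic classes of $X_0$ that lie in $T_\ell$.
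\end{enumerate}
\end{definition}

In (3) we have $w\neq0$, since a smooth quartic has no algebraic $(-2)$-class of degree zero. Multiplying $w$ by a root of unity in $E$ does not change $\varphi_b$. In (4) the projector does not depend on the model. Indeed, by the Tate conjecture for $X_0$ \cite{And96}, its image consists of the vectors fixed by an open subgroup of the arithmetic decomposition group. In (2), a direct calculation gives
\begin{equation}\label{det}
\tr\bigl((e\circ(w\wedge u))^2\bigr)=2\bigl(\langle ew,u\rangle^2-\langle ew,w\rangle\langle eu,u\rangle\bigr).
\end{equation}

The definitions are canonical, except that $N_b$ uses the generator of $\widehat\Z(1)$ given by $\Kb\subset\C$. Therefore
\begin{equation}\label{equivariance}
\begin{aligned}
\varphi_{gb}(e)&=\varphi_b(g^{-1}e)&&\text{for }g\in\Pi,\\
\varphi_{\sigma b}&=\varphi_b&&\text{for }\sigma\in\Gal(\Kb/K),\text{ if $D$ is not cuspidal.}
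\end{aligned}
\end{equation}

\begin{prop}\label{nonconstant}
If $e$ is admissible, then $g\mapsto\varphi_{gb}(e)$ is nonconstant on every coset of $\Pi^0$ in $\Pi$.
\end{prop}
\begin{proof}
By \eqref{equivariance} and Zariski density, it is enough to show that $\varphi_b$ is nonconstant on the $G$-orbit of every admissible $e$. We extend scalars to an algebraically closed field. Then $T=\bigoplus T_\tau$ and $G=\prod G_\tau$, over the embeddings $\tau$ of $F$. If $E=F$, then $G_\tau=\mathrm{SO}(T_\tau)$ with $\dim T_\tau\geq3$. Otherwise $T_\tau=V_\tau\oplus V_\tau^\vee$ and $G_\tau=\mathrm{SL}(V_\tau)\neq1$. In both cases $\cA$ is the sum of the scalars coming from $F$ and of the traceless parts $\cA^0_\tau$. The $\cA^0_\tau$ are nontrivial, irreducible and pairwise non-isomorphic.

In cases (1), (3) and (4) the function $\varphi_b$ is linear. We claim that it is nonzero on each $\cA_\tau^0$. After translating $b$ by $\Pi$, we may compute it in Betti cohomology along a complex arc through a very general point of $D$. The vector $w$ is then rational and nonzero, so it has a nonzero component for every embedding of $E$. This gives the claim in (1) and (3). In (4), the image of $p_b$ is a rational $E$-subspace. It is nonzero by Lemma~\ref{jump}, and proper because it is orthogonal to the holomorphic two-form of $X_0$. So no component of $p_b$ is scalar, and the claim follows. Since $e$ has a nonzero component in some $\cA^0_\tau$, the matrix coefficient $\varphi_b(g^{-1}e)$ is nonconstant.

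In case (2), $N_b$ is $E$-linear and skew-adjoint of rank two. Hence $E$ is $\Q$ or imaginary quadratic. If it is imaginary quadratic, then $N_b$ acts on $V$ as a rank one operator $v\otimes v'$, and $\varphi_b(e)=2v'(ev)^2$. The preceding argument applies to $v'(ev)$.

Suppose that $E=\Q$. Choose orthonormal eigenvectors $z_1,\dots,z_4$ of $e$, with eigenvalues $a_1\neq a_2$ and $a_3\ne a_4$. By Witt's theorem, for one choice of sign and every $c\neq0$, an element of $G$ carries $(w,u)$ to $(c(z_1+iz_2),\,z_3\pm iz_4)$. By \eqref{det}, $\varphi_b$ takes the values $-2c^2(a_1-a_2)(a_3-a_4)$ on the orbit of $e$.
\end{proof}

\begin{remark}
The expression \eqref{det} vanishes identically when $e$ has rank one. This is the source of the corank one in Theorem~\ref{main}.
\end{remark}

\begin{lemma}\label{thin}
For every $\varepsilon>0$ there is an open normal subgroup $\Pi'\subset\Pi$ such that
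\[
\mu\bigl(\Pi'\cdot\{b\in B_D:\varphi_b(e)=c\}\bigr)\leq\varepsilon
\]
for every component $D$ of $\Delta$, every admissible $e$ and every $c\in\Q_\ell$.
\end{lemma}
\begin{proof}
Fix $D$, a branch $b$, and a coset $\Omega$ of $\Pi^0$. The functions $g\mapsto\varphi_{gb}(e)-c$ on $\Omega$ lie in a fixed finite-dimensional space $W$ of polynomial functions. They are nonzero by Proposition~\ref{nonconstant}.

The zero set $Z(f)$ of a nonzero $f\in W$ is compact and has Haar measure zero, since $\Omega$ is open in the $\Q_\ell$-points of an irreducible smooth variety. So $\Pi_fZ(f)$ has measure at most $\varepsilon/[\Pi:\Pi^0]$ for some open normal $\Pi_f\subset\Pi^0$. This open set contains $Z(f')$ for all $f'$ near $f$. Cover the compact space $\PP(W)$ by finitely many such neighbourhoods, and intersect the groups $\Pi_f$ over these and over all $D$ and $\Omega$.
\end{proof}

\subsection{Branches met at a prime}
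Let $X/K$ be special on $Y$, with moduli point $x$. Choose a lift $\tilde x\in\widetilde Y(\Kb)$. This identifies $e_X$ with an admissible element of $\cA_\ell$, and the Galois image at $x$ with a closed subgroup $H_x\subset\Pi$. By Lemma~\ref{finiteorbit},
\begin{equation}\label{orbit}
\#(H_x\cdot e_X)\leq C .
\end{equation}

Choose a finite set of places $S_0$, independent of $X$ and containing the places above $\infty$, $2$ and $\ell$, outside which everything spreads out. Thus the boundary of $\Yb$ has relative normal crossings, $\cB_\ell$ is lisse on its complement, and the map to $\overline M$ extends. We also require that smooth and one-nodal quartics form a separated tame Deligne--Mumford stack whose coarse space is open in $\overline M$.

Let $\fP$ be a prime of $\Kb$ above $\p\notin S_0$, and let $y$ be the reduction of $x$ in $\Yb$. Let $D_1,\dots,D_k$ be the boundary components through $y$, and let $n_i>0$ be their intersection multiplicities with $x$. We apply Abhyankar's lemma \cite[XIII.5]{SGA1} over the strict henselization at $y$. The component of $\widetilde Y$ through $\tilde x$ is a quotient of a Kummer cover, and so determines one branch $b_i$ over each $D_i$. We say that $\tilde x$ \emph{meets} $b_i$ at $\fP$. The image in $H_x$ of the inertia group at $\fP$ is topologically generated by $\prod\gamma_{b_i}^{n_i}$.

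\begin{prop}\label{inertia}
Suppose that $\tilde x$ meets at $\fP$ a branch $b$ over a component $D$ of $\Delta$. Let $e\in H_x\cdot e_X$.
\begin{enumerate}
\item If $D$ is cuspidal, then $\varphi_b(e)=0$.
\item If $\p$ is nodal for $X$, then $\varphi_b(e)$ is $-2$ times an eigenvalue of $e_X$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{orbit}, $e$ commutes with $N=\sum n_iN_{b_i}$. The $N_{b_i}$ are the monodromy logarithms along a component of $\bigcap D_i$ in characteristic zero. By \cite{CK82}, each of them lowers the weight filtration of $N$ by two. In particular $N\neq0$.

If $N^2=0$, the image of $N$ is an isotropic plane $J$ stable under $e$, and $N_b\in\bigwedge^2J$. If $N^2\ne0$, the image of $N^2$ is an isotropic line stable under $e$, spanned by $w$ say, and $N_b\in w\wedge w^\perp$. In both cases, after extending scalars, $N_b=w\wedge u$ where $w$ is an eigenvector of $e$ and $\langle w,w\rangle=\langle w,u\rangle=0$. Then $\langle ew,w\rangle=\langle ew,u\rangle=0$, and so $\varphi_b(e)=0$.

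(2) The image of $y$ in $\overline M$ is the one-nodal reduction of $X$. Over a finite cover of the strict henselization at $y$, the map to $\overline M$ comes from a family of quartics with this closed fibre. The vanishing cycle $\pm\delta$ of the node is locally constant where the family is smooth \cite[XV]{SGA7}. It follows that $D$ is of type (3) in Definition~\ref{phi}, and that the vanishing cycle of $b$ is that of $X$ at $\fP$.

The model of $X$ is regular, so by the Picard--Lefschetz formula the inertia group acts on $H^2$ through the reflection $\rho$ in $\delta$. This reflection preserves $T_\ell$, and $\delta$ is not orthogonal to $T_\ell$. Hence $\delta\in T_\ell$.

We claim that $\rho$ commutes with $e$. This is clear if $e$ is the projector onto $T(X)$. Otherwise $F(X)\neq\Q$, so $\dim T(X)\geq4$. By Lemma~\ref{finiteorbit}, $\rho e\rho-e$ belongs to the field $F(X)$. It has rank at most two, and therefore vanishes. Thus $\delta$ is an eigenvector of $e$, and $\varphi_b(e)=\langle e\delta,\delta\rangle$ has the stated form.
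\end{proof}

\subsection{Small divisors}
Let $H\subset\Pi$ be open. Near the boundary, $\pi_H$ is locally a toric cover, so $\pi_H^{-1}(D)$ is locally irreducible. Its geometric components are therefore pairwise disjoint. They correspond to the orbits of $H$ on $B_D$.

For an $H$-stable subset $B\subset B_D$, let $D_B$ be the part of $\pi_H^*D$ supported on the corresponding components. It is a Cartier divisor which agrees with $\pi_H^*D$ near its support, and
\[
(\pi_H)_*D_B=\mu(B)\deg(\pi_H)\,D .
\]
Fix a very ample divisor $A$ on $\Yb$ such that every $A+D$ is very ample, and put $L=\pi_H^*A$. For a nonzero effective Cartier divisor $D'$ on $Y_H$, set
\[
\beta(L,D')=\liminf_{k\to\infty}\frac{\sum_{j\geq1}h^0(kL-jD')}{k\,h^0(kL)} .
\]

\begin{lemma}\label{volume}
For every integer $t\geq1$ there is an $\eta>0$, independent of $H$, with the following property. If $0<\mu(B)\leq\eta$, then $\beta(L,D_B)\geq t/2$ and a positive multiple of $L-tD_B$ is effective.
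\end{lemma}
\begin{proof}
On $D_B$ the bundles $\mathcal{O}(D_B)$ and $\pi_H^*\mathcal{O}(D)$ agree. As $A$ and $A+D$ are very ample, for $j\leq tk$ we obtain
\[
h^0(kL)-h^0(kL-jD_B)\leq\sum_{i<j}h^0(D_B,\,kL-i\pi_H^*D)\leq tk\,h^0(D_B,(1+t)kL).
\]
Divide the right side by $h^0(kL)$ and let $k\to\infty$. The degree of $\pi_H$ cancels, and the limit is
\[
r\,t(1+t)^{r-1}\,\mu(B)\,\frac{A^{r-1}\cdot D}{A^r}.
\]
Choose $\eta$ so that this is less than $1/2$. Then $h^0(kL-jD_B)\geq\frac12h^0(kL)$ for large $k$ and all $j\le tk$. Both assertions follow.
\end{proof}

We use the subspace theorem in the following form. Here $m_S(x,D)$ is the sum over $v\in S$ of the local Weil functions $\lambda_{D,v}(x)$.

\begin{theorem}[Ru--Vojta {\cite{RV20}}]\label{rv}
Let $V$ be a projective variety over a number field $k$, let $L$ be a big divisor, and let $D_1,\dots,D_q$ be nonzero effective Cartier divisors which intersect properly, for instance pairwise disjoint ones. For a finite set $S$ of places and $\varepsilon>0$,
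\[
\sum_i\beta(L,D_i)\,m_S(x,D_i)\leq(1+\varepsilon)h_L(x)+O(1)
\]
for all $x\in V(k)$ outside a proper closed subset.
\end{theorem}

\section{Proof of theorem}
\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

Theorem~\ref{main} will follow by induction from a statement about one stratum.

\begin{theorem}\label{nondense}
Let $Y\subset M_K$ be a stratum. The moduli points of the quartics in $\cR(K,s)$ which are special on $Y$ are not Zariski dense in $Y$.
\end{theorem}

\begin{proof}
Suppose first that $\dim Y=1$. By Lemma~\ref{monodromy}, Theorem~\ref{ct} applies to $\cB_\ell$. If the Galois image at a special $X$ were open, then $e_X$ would be fixed by a subgroup of finite index in the monodromy group. By the theorem of the fixed part it would be a Hodge endomorphism of every fibre, and so would lie in $F$. This is false. Hence there are finitely many special points.

Now let $\dim Y\geq2$, and suppose that the set $\Sigma$ of these points is dense. By Lemma~\ref{basechange} we may enlarge $K$ as in Section~3. For each $x\in\Sigma$ choose a quartic $X$, its exceptional primes, the element $e_X$ and a lift $\tilde x$. We may remove a proper closed subset from $\Sigma$. We may also divide $\Sigma$ into finitely many parts and keep a dense one. Since $\Delta$ is big, we may assume that
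\begin{equation}\label{big}
h_A(x)\leq c\,h(x)+O(1)
\end{equation}
on $\Sigma$, for some $c>0$. Choose an integer $t$ with
\[
t\geq10\,c\,(1+s)\sum m_D .
\]
Let $\eta$ be given by Lemma~\ref{volume}, and let $\Pi'$ be given by Lemma~\ref{thin} for $\varepsilon=\eta/(21+(s+1)C)$.

There are finitely many possibilities for $H=\Pi'H_x$, so we may assume that it does not depend on $x$. The image $x_H$ of $\tilde x$ in $Y_H$ is then a $K$-rational point. Choose a finite set $S\supset S_0$ outside which the components of each $\pi_H^{-1}(D)$ have disjoint reductions, and outside which all Weil functions are given by intersection multiplicities. Fix a component $D$ of $\Delta$.

\smallskip
\emph{The places in $S$.} By \eqref{equivariance} and \eqref{orbit}, the function $b\mapsto\varphi_b(e_X)$ takes at most $C$ values on an orbit of $H_x$. By Lemma~\ref{thin}, every orbit of $H$ on $B_D$ has measure at most $C\varepsilon\le\eta$. So $\pi_H^*D$ is a sum of disjoint Cartier divisors, each with $\beta\geq t/2$. Apply Theorem~\ref{rv} to the points $x_H$, over a number field where these divisors are defined and with the places above $S$. Outside a proper closed subset we get
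\begin{equation}\label{inS}
m_S(x,D)\leq\frac4t\,h_A(x)+O(1).
\end{equation}

\smallskip
\emph{The places outside $S$.} Let $P(x)$ be the set of primes outside $S$ which are nodal or exceptional for $X$. We construct a subset $B'\subset B_D$ on which $b\mapsto\varphi_b(e_X)$ takes at most $21+sC$ values.

If $D$ is cuspidal, let $B'$ consist of the $H_x$-translates of all branches met by $\tilde x$ above $P(x)$. By Proposition~\ref{inertia}(1), the only value is $0$.

If $D$ is not cuspidal, first put into $B'$ the $H_x$-translates of all branches met above the nodal primes of $P(x)$. By Proposition~\ref{inertia}(2) these give at most $21$ values, however many nodal primes there are. Next, for each exceptional $\p\in P(x)$ at which $x$ meets $D$, choose one branch $b$ met above $\p$. Add to $B'$ its orbit under $H_x\times\Gal(\Kb/K)$. By \eqref{equivariance} and \eqref{orbit}, this gives at most $C$ further values for each such $\p$.

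The set $B=\Pi'B'$ is $H$-stable, and $\mu(B)\leq\eta$ by Lemma~\ref{thin}. Because $x_H$ is $K$-rational, the components which it meets above a given $\p$ form a single Galois orbit. So $D_B$ contains every component of $\pi_H^{-1}(D)$ met by $x_H$ above $P(x)$. There are finitely many $H$-stable subsets of $B_D$, and we may assume that $B$ does not depend on $x$. By Lemma~\ref{volume}, outside a proper closed subset,
\begin{equation}\label{outS}
\sum_{\p\in P(x)}\lambda_{D,\p}(x)\leq h_{D_B}(x_H)+O(1)\leq\frac1t\,h_A(x)+O(1).
\end{equation}

\smallskip
\emph{Conclusion.} The $\lambda_v$ are Weil functions for $\Delta$. By \eqref{star}, the primes outside $S\cup P(x)$ are dominated by the nodal primes, all of which lie in $S\cup P(x)$. Summing \eqref{inS} and \eqref{outS} over $D$ therefore gives
\[
h(x)\leq(1+s)\sum_{v\in S\cup P(x)}\lambda_v(x)+O(1)\leq\frac{5(1+s)\sum m_D}{t}\,h_A(x)+O(1).
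\]
With \eqref{big} and the choice of $t$, this yields $h_A(x)\leq\frac12h_A(x)+O(1)$. By Northcott's theorem $\Sigma$ is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basechange} it suffices to treat $\cR(K,s)$. Take the Zariski closure of the set of its moduli points. Every irreducible component has dense $K$-points, and so is geometrically irreducible. Each component of positive dimension contains a dense stratum $Y$. By Theorem~\ref{nondense}, the points which lie outside $Y$ or are special on $Y$ are contained in a proper closed subset of that component. Repeat the argument with these points. By noetherian induction we obtain finitely many points of $M$ and finitely many strata, such that each $X\in\cR(K,s)$ either lies over one of the points or is a non-special member of one of the strata.

The finitely many points give finitely many surfaces over $\Kb$. Let $X$ be a non-special member of a stratum $Y$. The generic N\'eron--Severi lattice of $Y$ is primitive in $\NS(X_{\Kb})$, and its corank is $\dim T-\dim T(X)\leq1$. This proves (3).

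We also have $F(X)=F$. If $F=\Q$, then $\mathcal{O}(X)=\Z$. If $F\neq\Q$, then $T/T(X)$ is an $F$-vector space of dimension at most one over $\Q$, so it is zero. Parallel transport then identifies $\NS(X_{\Kb})$, and the transcendental lattice of $X$ with its action of $\mathcal{O}(X)$, with those of a very general fibre over $Y$. This proves (1) and (2).
\end{proof}

\end{document}
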